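# Homotopy exponents of finite linear groups and Fleck's congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $q$ a prime power not divisible by $p$. Let $e$ be the order of $q$ modulo $p$, and put $a=\operatorname{ord}_p(q^e-1)$. We prove that
$$p^{\,a+\lfloor (n-e)/(p-1)\rfloor}$$
annihilates every homotopy group of the $p$-completed classifying space of $SL_n(\mathbb F_q)$. A congruence of Fleck type yields $v_1$-periodic classes whose order is smaller by a factor of at most $p^{a-1}(n+p-1)$. When $a=1$, the two bounds coincide for a set of $n$ of lower density at least $(p-2)/(p-1)$. This gives exact homotopy exponents in unbounded rank. It also settles, for finite linear, unitary and symplectic groups, the asymptotic form of a question raised by Davis and Sun for $SU(n)$.

## 1. Introduction

Binomial sums over residue classes have been used to bound homotopy exponents from below. Here we exhibit a family of spaces, of arbitrarily large rank, for which such a bound is the exact answer. We first recall where the problem comes from.

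Throughout, $p$ is an odd prime and $\operatorname{ord}_p$ is the $p$-adic valuation. The *homotopy exponent* $\exp_p(X)$ is the supremum of those $c$ for which some $\pi_t(X)$, $t\ge2$, has an element of order $p^c$. Using instead the $v_1$-periodic groups $v_1^{-1}\pi_*(X)$ of [DM], we obtain $\exp_p^{v_1}(X)$.

By [G], [CMN] and [N], both exponents of $S^{2n+1}$ equal $n$. Davis and Sun [DS] proved that
$$\exp_p^{v_1}(SU(n))\ge n-1+\operatorname{ord}_p(\lfloor n/p\rfloor!).$$
The estimates behind this were developed further in [SD]. They are relatives of Fleck's congruence of 1913 [D, p. 274],
$$\sum_{i\equiv h\ (\mathrm{mod}\ p)}(-1)^i\binom li\equiv0\pmod{p^{\lfloor (l-1)/(p-1)\rfloor}}.\tag{1.1}$$
Davis and Sun asked whether the actual exponent of $SU(n)$ agrees, or almost agrees, with the periodic one. The difficulty is to bound all homotopy groups at once. The upper bound of Davis and Theriault [DT] is quadratic in $n$, and it meets their lower bounds only for $n\le p+1$ and $n=2p$.

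We study the same question over finite fields. For $n\ge2$ and a prime power $q$ with $p\nmid q$, put
$$Y_n(q)=BSL_n(\mathbb F_q)^\wedge_p .$$
This is the space of homotopy fixed points of an unstable Adams operation on $BSU(n)^\wedge_p$ [F]. For $n\ge3$, its homotopy groups are the $p$-parts of the unstable $K$-groups $\pi_*BSL_n(\mathbb F_q)^+$, whose stable values were found by Quillen [Q]. Exponents of such spaces were studied by Levi [L]. Resolving $\Omega Y_n(q)$ by fibres of degree maps of spheres gives $\exp_p(Y_n(q))\le\operatorname{ord}_p|SL_n(\mathbb F_q)|$, and we know of no better published bound in general.

Let $e$ be the order of $q$ modulo $p$, and define
$$a=\operatorname{ord}_p(q^e-1),\qquad m=\left\lfloor\frac{n-e}{p-1}\right\rfloor+1,\qquad \Delta=\max_{i\ge0}\Big(\operatorname{ord}_p\big(e+(m+i)(p-1)\big)-i\Big).$$

Our main result is the following.

**Theorem 1.1.** *For all $n\ge 2$ we have*
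$$m-\Delta\ \le\ \exp_p^{v_1}(Y_n(q))\ \le\ \exp_p(Y_n(q))\ \le\ m+a-1.\tag{1.2}$$

**Corollary 1.1.** (i) *The two exponents in* (1.2) *differ by at most $a-1+\log_p(n+p-1)$. For fixed $p$ and $q$, both equal $n/(p-1)+O(\log n)$.*

(ii) *Suppose that $q^{p-1}\not\equiv1\pmod{p^2}$. Then*
$$\exp_p(Y_n(q))=\exp_p^{v_1}(Y_n(q))=\left\lfloor\frac{n-e}{p-1}\right\rfloor+1$$
*whenever $\Delta=0$. The set of such $n$ has lower density at least $(p-2)/(p-1)$.*

*Proof.* Put $J_i=e+(m+i)(p-1)$. Then $J_0\le n+p-1$ and $J_i\le p^iJ_0$, so $\Delta\le\log_p(n+p-1)$. This gives (i).

In (ii) we have $a=1$. Moreover $\Delta>0$ if and only if $p^{i+1}\mid J_i$ for some $i$. For each $i$, this confines $m$ to one residue class modulo $p^{i+1}$. When $m\le X$, only $O(\log X)$ values of $i$ can occur. So at most $X/(p-1)+O(\log X)$ values $m\le X$ have $\Delta>0$. Each large $m$ comes from $p-1$ consecutive values of $n$. ∎

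*Remark* 1.1. If $q$ is a primitive root modulo $p^2$, then $m=\lfloor n/(p-1)\rfloor$ is the exponent in (1.1) for $l=n+1$. Theorem 1.1 does not determine the exponent of the Lie group $SU(n)$ itself, and it does not cover $p=2$. It leaves a gap when $a>1$ or $\Delta>0$.

*Example* 1.1. The Sylow $3$-subgroup of $SL_{64}(\mathbb F_4)$ has order $3^{93}$. Here $e=a=1$, $m=32$ and $\Delta=0$. So the largest order of a $3$-primary element of $\pi_*BSL_{64}(\mathbb F_4)^+$ is exactly $3^{32}$.

*Example* 1.2. For $p=3$ and $q=2$ the bounds are as follows.

| $n$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|
| lower bound in (1.2) | 1 | 1 | 3 | 4 | 4 | 6 | 6 | 6 | 9 | 10 |
| upper bound in (1.2) | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
| $\operatorname{ord}_3$ of the group order | 1 | 2 | 4 | 5 | 6 | 8 | 9 | 10 | 13 | 14 |

**Corollary 1.2.** *Theorem 1.1 and Corollary 1.1 hold for the finite unitary group $SU_n(q)$, with $e$ and $a$ computed from $-q$. For even $n$ they hold for $Sp_n(\mathbb F_q)$, with $e$ replaced by $\operatorname{lcm}(2,e)$.*

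*Proof.* By [BMO, Theorem A and the Appendix], the $p$-completed classifying space is equivalent to $Y_n(q')$. Here $q'$ is any prime generating the same closed subgroup of $\mathbb Z_p^\times$ as $-q$ in the first case, and as $\{-1,q\}$ in the second. ∎

The upper bound rests on a theorem about Stiefel manifolds, for which we need some notation. Fix a prime $r$ that is a primitive root modulo $p^2$. A *$\psi$-space* is a pointed space with a pointed self-map $\psi$. A *$\psi$-map* is a pointed map $f$ together with a pointed homotopy $\psi f\simeq f\psi$. The $\psi$-maps form a space $\operatorname{Map}^\psi(A,X)$, whose set of components we denote by $[A,X]^\psi$.

Let $B_k=BSU(k)^\wedge_p$. Sullivan's unstable Adams operation [S] is a self-map $\psi$ of $B_k$ which multiplies the $j$th Chern class by $r^j$. These operations commute up to homotopy with the maps $B_{k-1}\to B_k$. We replace the latter by cofibrations and deform the operations inductively, so that they commute strictly. Fix $n$, and put
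$$W_k=\operatorname{hofib}(B_k\to B_n),\qquad S_k=\operatorname{hofib}(B_{k-1}\to B_k).$$
Then $W_k\simeq(SU(n)/SU(k))^\wedge_p$, and $S_k$ is a $p$-completed $(2k-1)$-sphere on which $\psi$ has degree $r^k$. There are fibre sequences of $\psi$-spaces
$$S_k\to W_{k-1}\to W_k\qquad(2\le k\le n).\tag{1.3}$$

Let $A_j=S^1\wedge S^{2j-2}$, with $\psi$ of degree $r^j$ on the first factor and the identity on the second. Fix a $\psi$-map $A_j\to S_j$ which is a $p$-completion. For $p$-complete $X$, the set $[S_j,X]^\psi=[A_j,X]^\psi$ is then an abelian group, with addition taken in $S^{2j-2}$.

**Theorem 1.2.** *There are classes $\sigma_{j,k}\in[S_j,W_{k-1}]^\psi$, for $2\le k\le j\le n$, with the following properties. The class $\sigma_{j,j}$ is the fibre inclusion in* (1.3). *For $k<j$, the image of $\sigma_{j,k}$ in $[S_j,W_k]^\psi$ is*
$$\begin{cases}p\,\sigma_{j,k+1}&\text{if }p-1\mid j-k,\\ \sigma_{j,k+1}&\text{otherwise.}\end{cases}$$

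*Remark* 1.2. Bounding an exponent by a section of controlled degree is an idea of Theriault [T]. In [DT] it is applied to one sphere after another, so that the degrees multiply. Theorem 1.2 lets a single factor $p$ extend all sections at once, compatibly with $\psi$. Its proof uses a vanishing line; for stable exponent bounds of this kind, see Mathew [M].

The lower bound rests on a variant of (1.1). Let $\omega$ be the Teichmüller character, extended by zero to the multiples of $p$.

**Theorem 1.3.** *For $1\le e\le p-1$ and $l\ge1$,*
$$\operatorname{ord}_p\Bigg(\sum_{p\nmid i}(-1)^i\binom li\frac{\omega(i)^e}{i}\Bigg)\ \ge\ \min_{\substack{J>l\\ J\equiv e\ (\mathrm{mod}\ p-1)}}\left(\frac{J-e}{p-1}-\operatorname{ord}_pJ\right).\tag{1.4}$$

The right side of (1.4) is nondecreasing in $l$, and it equals $m-\Delta$ for $l=n$.

**Conjecture 1.1.** *If $q$ is a primitive root modulo $p^2$, then $\exp_p(Y_n(q))=m-\Delta$ for every $n$.*

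Theorems 1.2 and 1.3 are proved in Sections 2 and 3. Section 4 deduces Theorem 1.1 from them. From now on we write
$$d(j,k)=\left\lfloor\frac{j-k}{p-1}\right\rfloor .$$

## 2. Proof of Theorem 1.2

We recall the standard facts about the odd-primary lambda algebra; see [HM]. It is generated by letters $\lambda_i$ ($i\ge1$) of stem $2(p-1)i-1$ and $\mu_i$ ($i\ge0$) of stem $2(p-1)i$. We call $i$ the *index* of the letter. A word is *admissible* if any letter following $\lambda_i$ has index at most $pi-1$, and any letter following $\mu_i$ has index at most $pi$.

The admissible words with first index at most $h$ form a basis of a complex $\Lambda(2h+1)$, graded by length and stem. Its cohomology is the unstable Adams $E_2$-term of $S^{2h+1}$. Order the letters by $\mu_0<\lambda_1<\mu_1<\lambda_2<\cdots$. Filtering by the first letter gives subcomplexes. The quotients belonging to $\lambda_i$ and $\mu_i$ are $\Lambda(2pi-1)$ and $\Lambda(2pi+1)$, up to shift and sign.

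We also need the following formulas, where $\partial$ is the differential:

* $\mu_0\lambda_1=\mu_0\mu_1=0$ and $\partial\mu_0=\partial\lambda_1=0$.
* $\partial\lambda_2$ is a nonzero multiple of $\lambda_1\lambda_1$.
* For $i\ge1$, $\partial\mu_i$ is a nonzero multiple of $\lambda_i\mu_0$ plus admissible words of first index less than $i$.
* $\partial\mu_2$ is a combination of $\lambda_2\mu_0$, $\mu_1\lambda_1$ and $\lambda_1\mu_1$, in which $\mu_1\lambda_1$ has nonzero coefficient.

The next lemma is a form of known vanishing theorems (compare [Bo1] and [HM]). We prove it because the constant matters.

**Lemma 2.1.** *If $H^s(\Lambda(2h+1))$ is nonzero in a positive stem, then this stem is at least $2(p-1)s-3$.*

*Proof.* Order the admissible words of a given length and stem lexicographically. Call a word *essential* if it is the largest word of some cycle but of no boundary. A nonzero cohomology group yields an essential word. By the filtration above, deleting the first letter of an essential word leaves a word that is essential in the corresponding quotient. Hence every final segment of an essential word is essential in some $\Lambda(2h'+1)$.

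Let $w$ be essential, of length $s$ and positive stem. If $w$ contained $\mu_0$, it would end in $\mu_i\mu_0^t$ or $\lambda_i\mu_0^t$ with $i,t\ge1$. The second word is the largest word of $\partial(\mu_i\mu_0^{t-1})$. The first is not the largest word of a cycle, because all smaller words of its stem have first index less than $i$, so the term $\lambda_i\mu_0^{t+1}$ in its differential cannot cancel. Thus $w$ contains no $\mu_0$. In particular, $h'\ge p-1\ge2$ for every proper final segment of $w$.

When $h'\ge2$, two beginnings are impossible for an essential word.

First, a cycle whose largest word begins with $\lambda_1\lambda_1$ has the form $\lambda_1\lambda_1z$, with $z$ a cycle in $\Lambda(2p-1)$. It is a multiple of $\partial(\lambda_2z)$.

Second, suppose that the largest word of a cycle begins with $\mu_1\lambda_1$ followed by a letter of index $1$. The cycle is $\mu_1\lambda_1z$ plus smaller words, where $z$ is a cycle all of whose words have first index $1$. Then $\mu_0z=0$, so $\partial(\mu_2z)$ has the same largest word.

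Therefore, within a maximal run of letters of index $1$ in $w$, the letter $\lambda_1$ can stand only first or last. The one possible exception is the second letter of $w$. Suppose that $w$ has $b$ letters of index at least $2$. Then there are at most $b+1$ runs, so $w$ has at most $b+2(b+1)+1=3b+3$ letters $\lambda$. Its stem is at least
$$2(p-1)(s+b)-(3b+3)\ge2(p-1)s-3.\qquad∎$$

Next we use the Bousfield–Kan tower with coefficients in $\mathbb F_p$ ([BK1], [BK2]). For a simply connected $p$-complete space $X$ with mod $p$ homology of finite type, it gives functorial fibre sequences
$$D_{s+1}X\to D_sX\to K_sX,\qquad D_0X\simeq X.$$
Here $D_sX$ is the fibre of $D_0X\to\operatorname{Tot}_{s-1}$, and $K_sX$ is functorially a simplicial $\mathbb F_p$-vector space. The groups $\pi_uK_sX$ are finite and form the $E_1$-term. They are functors of the graded vector space $\widetilde H_*(X;\mathbb F_p)$, so they carry homology surjections to surjections.

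We have $H^*(W_k;\mathbb F_p)=\Lambda(x_{k+1},\dots,x_n)$, where $x_i$ has degree $2i-1$, pulls back to the suspension of the $i$th Chern class in $H^*(W_1)$, and satisfies $\psi^*x_i=r^ix_i$. This is the free unstable algebra on the unstable module $M_k$ spanned by the $x_i$. Hence the $E_2$-term of $W_k$ in filtration $s$ and degree $u>0$ is naturally $\operatorname{Ext}^s_{\mathcal U}(M_k,\Sigma^{u+s}\mathbb F_p)$, where $\mathcal U$ is the category of unstable modules.

Fix $2\le k<j\le n$, and put
$$F_s=\operatorname{hofib}(D_sW_{k-1}\to D_sW_k),\qquad L_s=\operatorname{hofib}(K_sW_{k-1}\to K_sW_k).$$
The $F_s$ form a tower of $\psi$-spaces with layers $L_s$. Let $T=\operatorname{Map}^\psi(S^1,-)$, where $\psi$ has degree $r^j$ on $S^1$. This functor preserves homotopy limits, and $\pi_{2j-2}TX=[A_j,X]^\psi$. There is a long exact sequence
$$\pi_{u+2}X\xrightarrow{\psi-r^j}\pi_{u+2}X\to\pi_uTX\to\pi_{u+1}X\xrightarrow{\psi-r^j}\pi_{u+1}X.\tag{2.1}$$

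**Lemma 2.2.** (i) *For $u\ge2$, the group $\pi_uTK_sW_k$ is annihilated by $p$, and $\pi_uTK_sW_{k-1}$ maps onto it.*

(ii) *The $E_2$-term of the tower $\{TF_s\}$ vanishes in degree $2j-3$ and filtration $s>d(j,k)$.*

*Proof.* Since $\psi$ acts linearly on $K_sW_k$, the space $TK_sW_k$ is again an $\mathbb F_p$-vector space object. So $p$ annihilates its homotopy groups.

The map $W_{k-1}\to W_k$ is onto in homology. We therefore have a short exact sequence of $E_1$-complexes
$$0\to\pi_*L_\bullet\to\pi_*K_\bullet W_{k-1}\to\pi_*K_\bullet W_k\to0.\tag{2.2}$$
On all three, $\psi^{p-1}=1$, because this holds in homology. Write $V^{\{j\}}$ for the $r^j$-eigenspace of such a module $V$. This is an exact functor, naturally isomorphic to both the kernel and the cokernel of $\psi-r^j$. For $Z=L_s$, $K_sW_{k-1}$ or $K_sW_k$, sequence (2.1) becomes
$$0\to(\pi_{u+2}Z)^{\{j\}}\to\pi_uTZ\to(\pi_{u+1}Z)^{\{j\}}\to0.\tag{2.3}$$
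Together with (2.2), this proves (i).

By (2.3), part (ii) will follow if the $r^j$-eigenspace of the $E_2$-term of $\{F_s\}$ vanishes in degrees $u=2j-2$ and $u=2j-1$, for $s>d(j,k)$. Compare the cohomology sequence of (2.2) with the Ext sequence of
$$0\to M_k\to M_{k-1}\to\Sigma^{2k-1}\mathbb F_p\to0.$$
They contain the same map $E_2(W_{k-1})\to E_2(W_k)$. So the eigenspace in question has the same dimension as
$$\operatorname{Ext}^s_{\mathcal U}(\Sigma^{2k-1}\mathbb F_p,\Sigma^{u+s}\mathbb F_p)^{\{j\}}.$$
On this Ext group $\psi$ acts by $r^k$, so the eigenspace is zero unless $p-1\mid j-k$. If $j-k=(p-1)d$, the two stems are $2(p-1)d-1$ and $2(p-1)d$. They are positive, and smaller than $2(p-1)s-3$ when $s>d$. Lemma 2.1 applies. ∎

**Lemma 2.3.** *For $d=d(j,k)$, the map $\pi_{2j-2}TD_dW_{k-1}\to\pi_{2j-2}TD_dW_k$ is onto.*

*Proof.* Let $\beta\in\pi_{2j-3}TF_d$ be the boundary of an element of the target. By Lemma 2.2(i), its image in $\pi_{2j-3}TL_d$ is zero. So $\beta$ lifts to $TF_{d+1}$.

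Suppose that $\beta$ lifts to $\beta_s\in\pi_{2j-3}TF_s$, with $s>d$. The image of $\beta_s$ in $TL_s$ is a $d_1$-cycle. By Lemma 2.2(ii), it equals $d_1\gamma$ for some $\gamma\in\pi_{2j-2}TL_{s-1}$. The boundary of $\gamma$ in $\pi_{2j-3}TF_s$ maps to zero in $TF_{s-1}$. Subtracting it from $\beta_s$ gives another lift of $\beta$, and this one lifts to $TF_{s+1}$.

Thus $\beta$ lifts to every $TF_s$. The space $TF_d$ is the homotopy limit of its finite stages, which are built from $TL_d,\dots,TL_s$ and have finite homotopy groups. So $\pi_{2j-3}TF_d$ is the inverse limit of their groups, and $\beta=0$. ∎

*Proof of Theorem 1.2.* Fix $j$. By descending induction on $k$ we choose classes
$$\widetilde\sigma_k\in\pi_{2j-2}TD_{d(j,k)}W_{k-1}.$$
Let $\widetilde\sigma_j$ be the fibre inclusion, and suppose that $\widetilde\sigma_{k+1}$ has been chosen.

If $p-1\nmid j-k$, then $d(j,k)=d(j,k+1)$, and we put $\rho=\widetilde\sigma_{k+1}$. Otherwise $d(j,k)=d(j,k+1)+1$. By Lemma 2.2(i), the class $p\widetilde\sigma_{k+1}$ then lifts to some $\rho\in\pi_{2j-2}TD_{d(j,k)}W_k$.

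In either case Lemma 2.3 gives a preimage $\widetilde\sigma_k$ of $\rho$. Let $\sigma_{j,k}$ be its image in $\pi_{2j-2}TW_{k-1}$. These classes have the required properties. ∎

## 3. Proof of Theorem 1.3

As in the study of Fleck quotients by Sun and Wan [SW], we compute in a cyclotomic ring. For $h\ge1$, put
$$P_h=\sum_i(-1)^i\binom hi\omega(i)^e.$$

**Lemma 3.1.** *We have*
$$\operatorname{ord}_p\frac{P_h}h\ge\min_{\substack{J\ge h\\ J\equiv e\ (\mathrm{mod}\ p-1)}}\left(\frac{J-e}{p-1}-\operatorname{ord}_pJ\right).$$

*Proof.* Let $\zeta$ be a primitive $p$th root of unity. Then $\mathbb Z_p[\zeta]=\mathbb Z_p[\varpi]$, where $\varpi^{p-1}=-p$. The automorphism $\gamma_b:\zeta\mapsto\zeta^b$ multiplies $\varpi$ by $\omega(b)$. So the operator
$$\varepsilon=\frac1{p-1}\sum_{b=1}^{p-1}\omega(b)^{-e}\gamma_b$$
fixes $\varpi^J$ if $J\equiv e\pmod{p-1}$, and annihilates it otherwise.

For every integer $i$ we have $\varepsilon(\zeta^i-1)=\omega(i)^e\varepsilon(\zeta-1)$. The elements $\zeta^i-1$ span the ideal $(\varpi)$ over $\mathbb Z_p$. Hence $\varepsilon(\zeta-1)$ is a unit multiple of $\varpi^e$.

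Write $1-\zeta=v(\varpi)$ with $v\in z\mathbb Z_p[z]$, and expand $v(z)^h=\sum_{J\ge h}v_Jz^J$. Since $(1-\zeta)^h=\sum_i(-1)^i\binom hi(\zeta^i-1)$, applying $\varepsilon$ gives
$$P_h\,\varepsilon(\zeta-1)=\sum_{J\equiv e\ (\mathrm{mod}\ p-1)}v_J\varpi^J=\varpi^e\sum_{J\equiv e\ (\mathrm{mod}\ p-1)}v_J(-p)^{(J-e)/(p-1)}.$$
Differentiating $v^h$ shows that $Jv_J\in h\mathbb Z_p$. The lemma follows. ∎

*Proof of Theorem 1.3.* Define $f:\mathbb Z_p\to\mathbb Z_p$ by
$$f(i)=\begin{cases}\omega(i)^e/i&\text{if }p\nmid i,\\ 0&\text{if }p\mid i,\end{cases}\tag{3.1}$$
and let $C_l=\sum_i(-1)^i\binom lif(i)$ be the sum in (1.4). From $\binom hi-\binom{h-1}i=\frac ih\binom hi$ we get $C_h-C_{h-1}=P_h/h$. As $f$ is continuous, Mahler's theorem gives $C_h\to0$. Thus
$$C_l=-\sum_{h>l}\frac{P_h}h,$$
and Lemma 3.1 yields (1.4). ∎

## 4. Proof of Theorem 1.1

Choose $c\ge1$ with $r^c\equiv q\pmod{p^{a+1}}$. Then $r^c$ and $q$ have the same invariants $e$ and $a$, so they generate the same closed subgroup of $\mathbb Z_p^\times$.

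For a $\psi$-space $X$, let $X^h$ be the space of pairs consisting of a point $x$ and a path from $x$ to $\psi^cx$. This construction preserves fibre sequences and is functorial on homotopy classes of $\psi$-maps. For a $\psi$-map $g$, we write $g_*$ for the induced map on the groups $\pi_t(X^h)$.

Friedlander's theorem [F, Theorem 12.2] says that $Y_n(r^c)\simeq B_n^h$. By [BMO], the homotopy type of $Y_n(q)$ depends only on the closed subgroup generated by $q$. Since $W_1=\Omega B_n$, we obtain
$$\Omega Y_n(q)\simeq W_1^h.\tag{4.1}$$
As $B_n$ is $3$-connected, $Y_n(q)$ is $2$-connected. So we need only consider $\pi_t(W_1^h)$ for $t\ge2$.

**Lemma 4.1.** *Let $j,t\ge2$.*

(i) *The group $\pi_t(S_j^h)$ is zero if $e\nmid j$. It is annihilated by $p^{a+\operatorname{ord}_pj}$ if $e\mid j$.*

(ii) *For $g\in[S_j,W_k]^\psi$, we have $(pg)_*=p\,g_*$ on $\pi_t(S_j^h)$.*

*Proof.* (i) Put $b=\operatorname{ord}_p(r^{cj}-1)$. This is $0$ if $e\nmid j$, and $a+\operatorname{ord}_pj$ otherwise. Since $S_j$ is an $H$-space, $\Omega\psi^c$ is the $r^{cj}$th power map of $\Omega S_j$. So $\Omega S_j^h$ is the fibre of the $(r^{cj}-1)$th power map, and
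$$\pi_t(S_j^h)\cong[S^t\cup_{p^b}e^{t+1},S_j].$$
For $t\ge3$, the identity of this Moore space has order $p^b$, because $p$ is odd. For $t=2$, the group is $\pi_3(S_j)/p^b$.

(ii) Let $\delta$ be the self-map of $A_j$ which has degree $p$ on $S^{2j-2}$. Then $pg=g\circ\delta$, so it suffices to show that $\delta_*=p$ after completion.

Let $E:A_j\to\Omega\Sigma A_j$ be the suspension map. The product of $E$ and the looped Whitehead product is Serre's $p$-local equivalence
$$A_j\times\Omega\Sigma(A_j\wedge A_j)\to\Omega\Sigma A_j.$$
This map is natural in $A_j$, so it is a $\psi$-map. Hence $E_*$ is injective after completion.

Let $P$ be the $p$th power map of $\Omega\Sigma A_j$. Both $E\delta$ and $PE$ are adjoint to self-maps of $\Sigma A_j=S^1\wedge S^{2j-1}$ which are the identity on $S^1$ and have degree $p$ on $S^{2j-1}$. Since $\psi$ acts trivially on the latter factor, $E\delta$ and $PE$ are homotopic as $\psi$-maps. Also $P_*=p$, because $(-)^h$ commutes with $\Omega$. Thus $E_*\delta_*=pE_*$, and $\delta_*=p$. ∎

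**Lemma 4.2.** *For $2\le j\le n$ there is $g_j\in[S_j,W_1]^\psi$ with*
$$\sigma_{j,2}=p^{\,d(j,2)-\operatorname{ord}_p((j-1)!)}\,g_j.$$

*Proof.* By Bott [B], $\pi_{2j-1}W_1\cong\mathbb Z_p$, and the class $x_j\in H^{2j-1}(W_1;\mathbb Z_p)$ takes the value $(j-1)!$ on a suitable generator. In particular $\psi$ acts on this group by $r^j$.

For $j<n$ we have $\pi_{2j}W_1=0$. The group $\pi_{2n}W_1=\pi_{2n+1}B_n$ is a quotient of $\pi_{2n+1}S_{n+1}$. So $\psi-r^n$ acts on it by the unit $r^n(r-1)$. In both cases (2.1) gives
$$[S_j,W_1]^\psi\cong\pi_{2j-1}W_1.$$

The class $x_j$ is pulled back from a generator of $H^{2j-1}(W_{j-1};\mathbb Z_p)$. By Theorem 1.2, $\sigma_{j,2}$ projects to $p^{d(j,2)}\sigma_{j,j}$. So the value of $x_j$ on $\sigma_{j,2}$ has $p$-adic order $d(j,2)$, and the lemma follows. ∎

For the lower bound we use a theorem of Bousfield [Bo2, Theorems 8.1 and 9.2]. Let $M=PK^1(SU(n);\mathbb Z_p)$, with Adams operations $\Psi^i$. Then, naturally with respect to $H$-maps of $W_1=SU(n)^\wedge_p$,
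$$v_1^{-1}\pi_{2k}(W_1)\cong\operatorname{Hom}\big(M/(\Psi^pM+(\Psi^r-r^k)M),\ \mathbb Q_p/\mathbb Z_p\big).\tag{4.2}$$

**Lemma 4.3.** *If $N=m-\Delta$ is positive, then some group $v_1^{-1}\pi_{2k}(W_1)$ has an element of order $p^N$ fixed by $\psi^c$.*

*Proof.* We identify $M$ with $\widetilde K(\mathbb CP^{n-1};\mathbb Z_p)$. This is the ideal generated by $\xi-1$ in $\mathbb Z_p[\xi]/(\xi-1)^n$, with $\Psi^i\xi=\xi^i$. The loop map $\psi$ acts on $M$ as $r\Psi^r$. Indeed, $M$ is torsion-free, and under the Chern character both maps multiply $x_j$ by $r^j$.

With $f$ as in (3.1), define a linear form $\ell$ on the ideal $(\xi-1)$ of $\mathbb Z_p[\xi]$ by $\ell(\xi^i-1)=f(i)$. By Theorem 1.3,
$$\ell\big((1-\xi)^l\big)=C_l\equiv0\pmod{p^N}\qquad\text{for all }l\ge n.$$
So $\ell$ induces a homomorphism $M\to\mathbb Z/p^N$, which is onto because $f(1)=1$.

The function $f$ is multiplicative, so $\ell\Psi^p=0$ and $\ell\Psi^r=f(r)\ell$. Choose $k$ with $r^k\equiv f(r)\pmod{p^N}$. Then $\ell$ is an element of order $p^N$ in (4.2). The map $\psi^c$ multiplies it by $(rf(r))^c=\omega(q)^e=1$. ∎

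*Proof of Theorem 1.1.*

**Step I.** *The upper bound.* Let $z\in\pi_t(W_1^h)$ with $t\ge2$, and let $z_k$ be its image in $\pi_t(W_k^h)$. We claim that there are $y_j\in\pi_t(S_j^h)$ such that, for $2\le k\le n$,
$$p^{d(n,k)}z_{k-1}=\sum_{j=k}^np^{\,d(n,k)-d(n,j)-d(j,k)}\,(\sigma_{j,k})_*y_j.\tag{4.3}$$
The exponents are nonnegative, since $\lfloor u+v\rfloor\ge\lfloor u\rfloor+\lfloor v\rfloor$.

For $k=n$ the claim holds because $W_n$ is contractible. Suppose that it holds for $k+1$. Subtract from the left side of (4.3) the terms with $j>k$. By Theorem 1.2 and Lemma 4.1(ii), the image of this difference in $\pi_t(W_k^h)$ is
$$p^{d(n,k)}z_k-\sum_{j>k}p^{\,d(n,k)-d(n,j)-d(j,k+1)}(\sigma_{j,k+1})_*y_j.$$
This is zero, as we see on multiplying the case $k+1$ by $p^{d(n,k)-d(n,k+1)}$. By the fibre sequence $S_k^h\to W_{k-1}^h\to W_k^h$, the difference equals $(\sigma_{k,k})_*y_k$ for some $y_k$. This proves the claim.

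Put $U=m+a-1$. Since $e\le p-1$, we have $U\ge m\ge d(n,2)$. Take $k=2$ in (4.3), multiply by $p^{U-d(n,2)}$, and apply Lemmas 4.2 and 4.1(ii). We get
$$p^Uz=\sum_{j=2}^np^{\,U-d(n,j)-\operatorname{ord}_p((j-1)!)}\,(g_j)_*y_j.\tag{4.4}$$

By Lemma 4.1(i), only multiples $j$ of $e$ contribute. For such $j$, let $s_p(j)$ be the sum of the digits of $j$ in base $p$. It is positive and congruent to $j$ modulo $p-1$, so $s_p(j)\ge e$. Legendre's formula gives
$$d(n,j)+\operatorname{ord}_p(j!)=\left\lfloor\frac{n-s_p(j)}{p-1}\right\rfloor\le\left\lfloor\frac{n-e}{p-1}\right\rfloor=U-a.$$
Hence the exponent of $p$ in the $j$th term of (4.4) is at least $a+\operatorname{ord}_pj$. By Lemma 4.1(i), every term vanishes. Thus $p^Uz=0$, and (4.1) shows that $p^U$ annihilates all of $\pi_*Y_n(q)$.

**Step II.** *The middle inequality.* Put $b=\exp_p(Y_n(q))$. By Step I, $p^b$ annihilates $\pi_*Y_n(q)$.

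By definition [DM], $v_1^{-1}\pi_*(X)$ is a direct limit of groups $[S^u\cup_{p^i}e^{u+1},X]$. The limit is taken over Adams maps and over the canonical maps $S^u\cup_{p^{i+1}}e^{u+1}\to S^u\cup_{p^i}e^{u+1}$, which have degree $p$ on the top cell. Let $z$ belong to one of these groups for $X=Y_n(q)$. Then $p^bz$ is trivial on the bottom cell, so it factors through the top cell. It therefore vanishes after $b$ canonical maps. Hence $\exp_p^{v_1}(Y_n(q))\le b$.

**Step III.** *The lower bound.* The fibre sequence $W_1^h\to W_1\xrightarrow{\psi^c-1}W_1$ induces a long exact sequence of $v_1$-periodic groups. If $m-\Delta>0$, the element given by Lemma 4.3 lifts to $v_1^{-1}\pi_{2k}(W_1^h)$, and any lift has order at least $p^{m-\Delta}$. By (4.1), $\exp_p^{v_1}(Y_n(q))\ge m-\Delta$. ∎
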